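# The large-sphere limit of the hyperbolic Brown–York mass by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwong and Tam proved that the vector-valued Brown–York mass of the coordinate spheres in an asymptotically hyperbolic 3-manifold converges to Wang's mass vector, for suitable isometric embeddings into $\mathbb H^3$. We give a short proof. Beyond the existence of the embeddings, it uses only the Gauss–Codazzi equations, integration by parts, and spherical harmonics. It needs no pointwise upper bound on the curvature of the embedded spheres and no comparison geometry. It also uses two fewer derivatives of the metric and gives a rate of convergence.

## 1. Introduction

Let $g_0$ be the round metric on the unit sphere $\mathbb S^2\subset\mathbb R^3$, and let $x$ be the position vector of $\mathbb S^2$. Let $(M^3,g)$ be asymptotically hyperbolic in the sense of X. Wang [W]. We use only that $g$ is smooth and that near infinity, for small $r>0$,
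$$
g=\sinh^{-2}r\,(dr^2+g_r),\qquad g_r=g_0+\frac{r^3}{3}h+e .
$$
Here $h$ is a smooth symmetric 2-tensor on $\mathbb S^2$, and we assume, with respect to $g_0$, that
$$
|e|=O(r^4),\qquad |\partial_r e|+|\nabla_{g_0} e|+|\nabla_{g_0}^2e|=O(r^3). \tag{1}
$$
Let $S_r\cong\mathbb S^2$ be a level set of $r$, with induced metric $\gamma_r$ and outward mean curvature $H$. We use the hyperboloid model
$$
\mathbb H^3=\{(u,Y)\in\mathbb R\times\mathbb R^3:\ u^2-|Y|^2=1,\ u>0\}\subset\mathbb R^{3,1},
$$
with Minkowski product $\langle\cdot,\cdot\rangle$ of signature $(-,+,+,+)$ and base point $o=(1,0,0,0)$.

**Theorem.** *Assume (1). For all small $r$ there is an isometric embedding $X^{(r)}:(S_r,\gamma_r)\to\mathbb H^3$, with outward mean curvature $H_0$, such that*
$$
\int_{S_r}(H_0-H)X^{(r)}\,d\mu_{\gamma_r}
=\frac12\left(\int_{\mathbb S^2}\operatorname{tr}_{g_0}h\;d\mu_{g_0},\ \int_{\mathbb S^2}(\operatorname{tr}_{g_0}h)\,x\;d\mu_{g_0}\right)+O(r).
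$$

### Previous results

With $o(1)$ in place of $O(r)$, this is the main theorem of Kwong and Tam [KT, Theorem 1.2]. It is the hyperbolic analogue of a theorem of Fan, Shi and Tam [FST]. The hypotheses of [KT] include (1), and their Assumption A also requires $\nabla_{g_0}^3e$ and $\nabla_{g_0}^4e$ to be $O(r^3)$. Their proof has three main parts:

1. A pointwise upper bound for $H_0$, obtained by extending the maximum principle estimate of Li and Weinstein [LW] to hyperbolic space.
2. Inscribed and circumscribed balls for the embedded sphere, obtained from Howard's rolling theorem and a hyperbolic version of Schur's comparison theorem.
3. A distance comparison and a compactness argument for the angular part of the embedding.

Miao, Tam and Xie [MTX, Theorem 1.3] gave another proof, based on Herzlich's formula for the mass in terms of the Ricci tensor. Their result allows more general asymptotics, and higher dimensions when the embeddings exist. We do not treat those extensions.

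In related work, Barbosa, de Lima and Girão [BLG] used spinors to study the causal character of the limit. McCormick [M] recently proved a large-sphere limit for a different, scalar, quasi-local mass.

### What is new

The contribution is the proof. We replace all three parts above by consequences of the two divergence formulas (5) below.

- Testing them against the time components of the position and normal vectors gives a quadratic identity. Together with the Poincaré inequality on $\mathbb S^2$, this identity locates the embedding in $L^2$, before any estimate for $H_0$ is known.
- Testing them against the constant $1$ then bounds $H_0$ in a weighted $L^1$ norm, which is all that the mass integral requires.

Compared with [KT], this also removes the hypotheses on third and fourth derivatives and gives the rate $O(r)$. Sections 2 and 3 contain the whole proof. Section 4 is a supplement that recovers the choices of origin made in [KT].

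Several ingredients are classical. Formulas (6) are the Minkowski formulas [H]; see [K] for weighted versions. They were used to handle total mean curvature in [FST] and [L]. Step 2 below is a quantitative form of the standard integral proof of Liebmann's theorem. The use of centered coordinates as test functions comes from Reilly's eigenvalue estimate [R]; see [GR] for its use in pinching theorems. A hyperbolic barycenter of the kind used here appears in [CCS].

We quote one substantial result. It is already needed to define $H_0$, and we take no estimate from it.

**Pogorelov's theorem [P].** *Every smooth metric on $\mathbb S^2$ with Gauss curvature $K>-1$ has a smooth isometric embedding into $\mathbb H^3$ as the boundary of a compact convex body. The embedding is unique up to an isometry of $\mathbb H^3$.*

## 2. Integral identities

Let $X=(u,Y):(\mathbb S^2,\gamma)\to\mathbb H^3$ be an isometric embedding. Let $N\in\mathbb R^{3,1}$ be its outward unit normal in $\mathbb H^3$, and let $v$ be the time component of $N$. Let $A$ be the shape operator, so that $dN=dX\circ A$ and $H_0=\operatorname{tr}A$. The Gauss equation is $\det A=1+K$. The symbols $\nabla$, $\Delta$, $\operatorname{div}$, $d\mu$ and the norms of gradients refer to $\gamma$.

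The time components of the Gauss and Weingarten formulas are
$$
\nabla^2u=uI-vA,\qquad \nabla v=A\nabla u, \tag{2}
$$
where the Hessian is viewed as an endomorphism. Taking the Minkowski square of the orthogonal decomposition $o=uX-vN-dX(\nabla u)$ gives
$$
v^2+|\nabla u|^2=u^2-1=|Y|^2 . \tag{3}
$$
Taking the trace of $\gamma=-du^2+dY\cdot dY$ gives
$$
|\nabla Y|^2=2+|\nabla u|^2 . \tag{4}
$$

Put $T=H_0I-A$. Then $\operatorname{tr}T=H_0$ and $TA=(1+K)I$, and the Codazzi equation gives $\operatorname{div}T=0$. So (2) implies
$$
\Delta u=2u-H_0v,\qquad \operatorname{div}(T\nabla u)=H_0u-2(1+K)v. \tag{5}
$$

**Lemma.** *We have*
$$
\int H_0v\,d\mu=2\int u\,d\mu,\qquad \int H_0u\,d\mu=2\int(1+K)v\,d\mu, \tag{6}
$$
*and*
$$
\int\Big(2+(4+3K)|\nabla u|^2\Big)\,d\mu=2\int K|Y|^2\,d\mu. \tag{7}
$$

*Proof.* Integrating (5) gives (6). For (7), multiply the first equation of (5) by $u$ and the second by $v$, add, and integrate by parts. The terms $H_0uv$ cancel, and $\gamma(T\nabla u,\nabla v)=(1+K)|\nabla u|^2$ by (2). Hence
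$$
-\int(2+K)|\nabla u|^2\,d\mu=\int\big(2u^2-2(1+K)v^2\big)\,d\mu .
$$
Now substitute $u^2=1+|Y|^2$ and $v^2=|Y|^2-|\nabla u|^2$ from (3). ∎

Identity (7) contains no extrinsic curvature. Moreover, when $K\ge0$, the coefficient of $|\nabla u|^2$ is at least $4$ in (7), while it is only $1$ in (4). This difference will force $u$ to be almost constant.

## 3. Proof of the Theorem

Write $s=\sinh r$, $c=\cosh r$ and $\gamma=\gamma_r=s^{-2}g_r$. Throughout, $r$ is small and all constants are independent of $r$.

By (1), $g_r=g_0+O(r^3)$ in $C^2(\mathbb S^2)$. Therefore, uniformly for all functions $f$,
$$
K=s^2\big(1+O(r^3)\big),\qquad d\mu=s^{-2}\big(1+O(r^3)\big)d\mu_{g_0},\qquad
|d(sf)|_{g_0}^2=\big(1+O(r^3)\big)|\nabla f|^2. \tag{8}
$$
The outward unit normal of $S_r$ in $M$ is $-s\,\partial_r$, and $\partial_rg_r=r^2h+O(r^3)$. So
$$
H=-\frac s2\operatorname{tr}_{\gamma}\partial_r\gamma
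=2c-\frac s2\operatorname{tr}_{g_r}\partial_rg_r
=2c-\frac{r^3}{2}\operatorname{tr}_{g_0}h+O(r^4). \tag{9}
$$

Since $K>0$, Pogorelov's theorem gives a convex isometric embedding $X=(u,Y)$ of $(S_r,\gamma)$. The vector $\int X\,d\mu_{g_0}$ is future timelike because $u>|Y|$. After an isometry of $\mathbb H^3$ it is a positive multiple of $o$, so we may assume
$$
\int_{\mathbb S^2}Y\,d\mu_{g_0}=0 . \tag{10}
$$
Let $\|\cdot\|$ denote the $L^2$ norm for the probability measure $d\mu_{g_0}/4\pi$. For vector-valued functions we use the Euclidean norm of the components.

### Step 1. After applying an element of $O(3)$ to $Y$, we have $\|sX-(1,x)\|=O(r)$.

By (10), we can write $sY=Bx+Z$, where $B$ is a constant $3\times3$ matrix and $Z$ contains only spherical harmonics of degree at least $2$. Put
$$
m=\|sY\|^2=\|Bx\|^2+\|Z\|^2,\qquad D=\frac1{4\pi}\int|\nabla u|^2\,d\mu_{g_0}.
$$
Let $\theta=1+Cr^3$, with $C$ a sufficiently large constant. Since $K>0$, (7) and (8) give
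$$
2+4D\le 2\theta m. \tag{11}
$$
The first two nonzero eigenvalues of the round sphere are $2$ and $6$. So (4) and (8) give
$$
2m+4\|Z\|^2=2\|Bx\|^2+6\|Z\|^2\le\frac1{4\pi}\int|d(sY)|_{g_0}^2\,d\mu_{g_0}\le\theta(2+D). \tag{12}
$$
No a priori bound on $X$ is needed here, because the errors in (8) are multiplicative and all integrands are nonnegative.

Combining (11) and (12), we get
$$
2+4D+4\|Z\|^2\le\theta^2(2+D).
$$
Once $\theta^2\le2$, this gives $D+2\|Z\|^2\le\theta^2-1$. Inequalities (11) and (12) also give $\theta^{-1}\le m\le\theta(1+D/2)$. Thus
$$
D=O(r^3),\qquad \|Z\|^2=O(r^3),\qquad m=1+O(r^3). \tag{13}
$$

*The time component.* Let $\alpha>0$ be the mean of $su$ with respect to $g_0$. The Poincaré inequality and (8) give $2\|su-\alpha\|^2\le\theta D=O(r^3)$. Since $u^2=1+|Y|^2$,
$$
\alpha^2=\|su\|^2-\|su-\alpha\|^2=s^2+m+O(r^3)=c^2+O(r^3).
$$
Hence
$$
\|su-c\|=O(r^{3/2}), \tag{14}
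$$
and in particular $\|su-1\|=O(r)$.

*The space components.* By polar decomposition, after applying an element of $O(3)$ to $Y$ we may assume that $B$ is symmetric and positive semidefinite. This isometry of $\mathbb H^3$ preserves (10), (13) and (14). Since $0\le u-|Y|\le1$,
$$
\big\||Bx|-1\big\|\le\|Z\|+s+\|su-1\|=O(r).
$$
The matrix $B$ is bounded because $\|Bx\|^2\le m$. So the function $|Bx|^2-1=x\cdot(B^2-I)x$ also has norm $O(r)$. The map $Q\mapsto\|x\cdot Qx\|$ is a norm on the finite-dimensional space of symmetric matrices, so $B^2=I+O(r)$. The eigenvalues of $B$ are nonnegative, so $B=I+O(r)$. Therefore $\|sY-x\|=O(r)$, which completes Step 1.

### Step 2. A weighted $L^1$ bound for $H_0$.

The surface lies on one side of each of its tangent planes, which means that $\langle X(q),N(p)\rangle\le0$ for all $p,q$. Averaging over $q$ and using (10) gives $\langle o,N(p)\rangle\le0$. That is, $v\ge0$.

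Let $a=\min\sqrt{1+K}$ and $b=\max\sqrt{1+K}$. By (8), both equal $c+O(r^5)$. The principal curvatures are positive, so $H_0\ge2\sqrt{\det A}\ge2a$. Using both formulas in (6), and $v\ge0$, we get
$$
\int H_0u\,d\mu=2\int(1+K)v\,d\mu\le\frac{b^2}{a}\int H_0v\,d\mu=\frac{2b^2}{a}\int u\,d\mu .
$$
By (8) and (14), $\int u\,d\mu=O(r^{-3})$. Hence
$$
\int|H_0-2a|\,u\,d\mu=\int(H_0-2a)\,u\,d\mu\le\frac{2(b^2-a^2)}{a}\int u\,d\mu=O(r^2). \tag{15}
$$

### Step 3. The limit.

Every component of $X$ is at most $u$ in absolute value. By (15), replacing $H_0$ by $2a$ therefore changes the mass integral by $O(r^2)$. By (9) and $a=c+O(r^5)$, we have $2a-H=\frac12r^3\operatorname{tr}_{g_0}h+O(r^4)$. Using (8) and then Step 1, we obtain
$$
\begin{aligned}
\int_{S_r}(H_0-H)X\,d\mu
&=\int_{\mathbb S^2}\Big(\tfrac12\operatorname{tr}_{g_0}h+O(r)\Big)\,sX\,d\mu_{g_0}+O(r^2)\\
&=\frac12\int_{\mathbb S^2}(\operatorname{tr}_{g_0}h)\,(1,x)\,d\mu_{g_0}+O(r).
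\end{aligned}
$$
This proves the Theorem with $X^{(r)}=X$. ∎

## 4. Supplement: other choices of origin

Kwong and Tam remark that the origin can be taken to be the center of a largest inscribed ball or of a smallest circumscribed ball [KT, Remark 1]. This also follows from (14).

**Proposition.** *Let $\Omega_r$ be the convex body bounded by the surface $X^{(r)}(S_r)$ constructed above. Let $p_r$ be the center of a largest ball contained in $\Omega_r$, or of a smallest ball containing $\Omega_r$. Then $d(o,p_r)\to0$. Consequently, the mass integral has the same limit if $X^{(r)}$ is composed with the hyperbolic translation along the geodesic from $p_r$ to $o$.*

*Proof.* Let $f=\log(su/c)$. By (3), $|\nabla f|\le1$. By (8) and (14),
$$
\int(\exp f-1)^2\,d\mu=O(r).
$$
Fix $\eta\in(0,1)$ and suppose that $|f|\ge2\eta$ at some point. Then $|f|\ge\eta$ on the $\gamma$-ball of radius $\eta$ about that point. For small $r$ this ball has area at least $\eta^2$, because $\gamma$ is $(1+O(r^3))$-bi-Lipschitz to the round metric of radius $1/s$. The integral is then at least $\eta^2(1-\exp(-\eta))^2$, which is impossible for small $r$. So $f\to0$ uniformly.

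Define $\sigma>0$ by $\cosh\sigma=c/s$, so that $\sigma\to\infty$. Since $u=\cosh d(o,X)$, it follows that $\varepsilon:=\max|d(o,X)-\sigma|\to0$. Also $o\in\Omega_r$, because $v\ge0$ places $o$ in every supporting half-space. Hence, with $\mathcal B$ denoting closed balls,
$$
\mathcal B(o,\sigma-\varepsilon)\subset\Omega_r\subset\mathcal B(o,\sigma+\varepsilon).
$$

If $\mathcal B(p_r,R)$ is a largest inscribed ball, then $R\ge\sigma-\varepsilon$ and $d(o,p_r)+R\le\sigma+\varepsilon$. If it is a smallest circumscribed ball, then $R\le\sigma+\varepsilon$ and $d(o,p_r)+\sigma-\varepsilon\le R$. In both cases $d(o,p_r)\le2\varepsilon$. The translation is therefore a Lorentz transformation tending to the identity. It preserves $H_0$ and acts linearly on the mass integral, so the limit is unchanged. ∎
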